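\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{op}[thm]{Open Problem}

\title[Separability and Sch\"utzenberger groups]{On weak subsemigroup separability and Sch\"utzenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separability, semigroup, Sch\"utzenberger group, rational subset, product separability, torsion group}

\begin{document}

\begin{abstract}
We answer, in the negative, all three open problems of Miller, O'Reilly, Quick and Ru{\v s}kuc on weak subsemigroup separability.
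The main result is that a finitely generated, weakly subsemigroup separable monoid with three $\HH$-classes can have a Sch\"utzenberger group that is not weakly subgroup separable.
We also find the property that does transfer in both directions: a semigroup with finitely many $\HH$-classes has all its rational subsets separable if and only if its Sch\"utzenberger groups are torsion and product separable.
For completely 0-simple semigroups with finitely many $\HH$-classes we give an exact criterion for weak subsemigroup separability.
The main result rests on the construction of an infinite finitely generated $p$-group, all of whose finite direct powers are product separable.
\end{abstract}

\maketitle

\section{Introduction}

A subset $Y$ of an algebraic structure is \emph{separable} if every element outside $Y$ remains outside the image of $Y$ in some finite quotient.
Asking that all singletons be separable gives residual finiteness.
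Asking the same of all finitely generated subalgebras, or of all subalgebras, gives \emph{weak} and \emph{strong subalgebra separability} respectively, in the terminology of \cite{MOQR}.
These finiteness conditions go back to Mal'cev \cite{Malcev}, and much of their interest comes from their connection with decision problems \cite{Evans}.

For groups there is a finer scale.
A group has property $\RZ_n$ if every product $U_1\cdots U_n$ of $n$ finitely generated subgroups is separable, and it is \emph{product separable} if it has $\RZ_n$ for all $n$.
Thus $\RZ_1$ is weak subgroup separability, also known as LERF.
Ribes and Zalesskii \cite{RZ} proved that free groups are product separable, confirming a conjecture that Pin and Reutenauer \cite{PR} had drawn from finite semigroup theory.

Every $\HH$-class of a semigroup carries a group, its Sch\"utzenberger group, and one would like to recognise the finiteness properties of a semigroup from these groups.
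For residual finiteness this was achieved by Gray and Ru{\v s}kuc \cite{GR}.
The property always passes to Sch\"utzenberger groups, and it passes back when there are only finitely many $\HH$-classes.

Miller, O'Reilly, Quick and Ru{\v s}kuc \cite{MOQR} took up the same question for the stronger conditions.
They showed that a Sch\"utzenberger group of a weakly subsemigroup separable semigroup may be infinite cyclic, and so may fail to be weakly \emph{subsemigroup} separable.
They also showed that its finitely generated abelian subgroups are always separable, and they proved an analogue of the Gray--Ru{\v s}kuc theorem when all maximal subgroups are solvable.
They left the following questions open \cite[Open Problems 3.7, 6.6 and 6.15]{MOQR}.
\begin{enumerate}
\item[(A)] Are the Sch\"utzenberger groups of a weakly subsemigroup separable semigroup always weakly subgroup separable?
\item[(B)] Is a semigroup with finitely many $\HH$-classes weakly subsemigroup separable precisely when its Sch\"utzenberger groups are? Neither implication was known.
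\item[(C)] Is every Rees matrix semigroup over the Grigorchuk group, with finite index sets, weakly subsemigroup separable?
\end{enumerate}

The purpose of this paper is to answer all three questions, and to find the true statement that replaces (B).
Section 2 collects the preliminary material.
In Section 3 we show that the property which behaves like residual finiteness is separability of all rational subsets.
A semigroup with finitely many $\HH$-classes has this property if and only if its Sch\"utzenberger groups are torsion and product separable.
We also characterise strong subsemigroup separability for these semigroups.

In Section 4 we prove that a Rees matrix semigroup over $G$ with finite index sets is weakly subsemigroup separable if and only if $G$ is torsion and has $\RZ_n$, where $n$ is read off from the zero entries of the sandwich matrix.
D'Angeli and Rodaro \cite{DR} recently showed that the Grigorchuk group does not have $\RZ_2$.
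Our criterion therefore answers (C) negatively and refutes one implication in (B).

Section 5 is group-theoretic.
We construct an infinite finitely generated $p$-group $P$ such that every finite direct power of $P$ is product separable, together with a particular central subgroup of $P\times P$.
Finally, in Section 6, we use these to prove the main result, which answers (A) negatively and refutes the other implication in (B).

\section{Preliminaries}

Topological terms always refer to the \emph{profinite topology}, in which the classes of finite index congruences form a basis.
A subset is separable if and only if it is closed.
Weak and strong subsemigroup separability pass to subsemigroups and imply residual finiteness.
A group is weakly subsemigroup separable if and only if it is torsion and has $\RZ_1$.
For these facts see \cite[Section 2]{MOQR}.
A subset of a quotient group is closed if and only if its preimage is closed.

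A subset of a semigroup $S$ is \emph{rational} if it is the image of a regular language under a homomorphism $A^+\to S$, where $A$ is a finite alphabet.
We call $S$ \emph{rationally separable} if all its rational subsets are closed.

We use Green's relations and Green's Lemma as in \cite[Chapter 2]{Howie}.
For an $\HH$-class $H$, put $\Stab(H)=\{s\in S^1\mid Hs=H\}$.
If $xs\in H$ for some $x\in H$, then $s\in\Stab(H)$.
The permutations of $H$ induced by $\Stab(H)$ form the \emph{Sch\"utzenberger group} $\Gamma(H)$, and left multiplication similarly gives a group $\Gamma_l(H)$.
These two groups act regularly on $H$, and their actions commute \cite[Section 2.3]{Lallement}.
So for each $x\in H$ the equation $gx=x\overline{g}$ defines an isomorphism $\Gamma_l(H)\to\Gamma(H)$, $g\mapsto\overline g$.

The action of $\Gamma_l(H_x)$ extends to the right ideal $xS^1$ by the rule $g(xs)=(gx)s$.
This action is by left multiplications, and it commutes with right multiplication by $S$.
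Hence it preserves each $\mathcal L$-class and permutes the $\HH$-classes in $xS^1$.
An element that stabilises one of these $\HH$-classes $H'$ acts on it as an element of $\Gamma_l(H')$.

We record two standard facts about groups.

\begin{lem}\label{index}
Let $K$ be a normal subgroup of finite index in a group $G$.
Every set $g_0U_1g_1\cdots U_ng_n$, with $g_j\in G$ and $U_j\leq G$ finitely generated, is a finite union of sets $V_1\cdots V_ng$ with $g\in G$ and $V_j\leq K$ finitely generated.
In particular, $G$ has $\RZ_n$ if $K$ does.
\end{lem}

\begin{proof}
Write $U_j$ as a finite union of cosets of the finitely generated group $U_j\cap K$.
Then move the $g_j$ and the coset representatives to the right, conjugating the subgroups that they pass.
For the last statement, note that closed subsets of $K$ are closed in $G$.
\end{proof}

\begin{lem}\label{walks}
Let the edges of a finite strongly connected digraph be labelled by elements of a torsion group.
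For any vertices $v$ and $v'$, the labels of the walks from $v$ to $v'$ form a coset of a finitely generated subgroup.
\end{lem}

\begin{proof}
The labels of the closed walks at $v$ form a submonoid $U$, which is a subgroup since the group is torsion.
For each vertex $w$, choose the label $\alpha_w$ of a walk from $v$ to $w$, with $\alpha_v=1$, and the label $\beta_w$ of a walk back.
If an edge from $w$ to $w'$ has label $e$, then
\[\alpha_we\alpha_{w'}^{-1}=(\alpha_we\beta_{w'})(\alpha_{w'}\beta_{w'})^{-1}\in U.\]
The label of any walk from $v$ to $v'$ is a product of these finitely many elements, followed by $\alpha_{v'}$.
So they generate $U$, and the required set is $U\alpha_{v'}$.
\end{proof}

\section{Semigroups with Finitely Many $\HH$-classes}

The aim of this section is the following analogue of the Gray--Ru{\v s}kuc theorem.

\begin{thm}\label{rational}
For a semigroup $S$ with finitely many $\HH$-classes, the following are equivalent:
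\begin{enumerate}
\item[\textup{(1)}] $S\times N$ is weakly subsemigroup separable for every finite semigroup $N$;
\item[\textup{(2)}] $S$ is rationally separable;
\item[\textup{(3)}] every Sch\"utzenberger group of $S$ is torsion and product separable.
\end{enumerate}
\end{thm}

Before proving it we describe the topology of $S$, and then its finitely generated subsemigroups.
Throughout this section $S$ has finitely many $\HH$-classes.
The first lemma is a topological form of \cite[Theorem 7.2]{GR}.

\begin{lem}\label{topology}
Every $\HH$-class $H$ of $S$ is open and closed.
For $h\in H$, the map $\gamma\mapsto h\gamma$ is a homeomorphism from $\Gamma(H)$ onto the subspace $H$ of $S$.
\end{lem}

\begin{proof}
Every one-sided congruence of finite index contains a congruence of finite index, so its classes are open.
This applies to $\mathcal L$ and $\mathcal R$.
Hence the $\HH$-classes are open, and so also closed.

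A finite index congruence restricts to a $\Gamma(H)$-invariant partition of $H$.
This corresponds to the partition of $\Gamma(H)$ into the cosets of a subgroup of finite index, so the map is continuous.

It remains to show that $Y=h'K$ is open whenever $h'\in H$ and $K$ is a normal subgroup of finite index in $\Gamma(H)$.
Define a right congruence on $S$ by
\[x\approx y\iff\{s\in S^1\mid xs\in Y\}=\{s\in S^1\mid ys\in Y\}.\]
As $Y$ is a union of $\approx$-classes, it suffices to show that each $\HH$-class $H'$ meets only finitely many $\approx$-classes.
If the right ideal $H'S^1$ misses $H$, then $H'$ lies in a single class.
Otherwise $H\subseteq H'S^1$, and a subgroup of finite index in $\Gamma_l(H')$ stabilises $H$.
This subgroup permutes the finitely many $K$-orbits in $H$, so a further subgroup $\Gamma_0$ of finite index stabilises $Y$.
For $g\in\Gamma_0$ and $x\in H'$ we have $(gx)s=g(xs)$ for all $s\in S^1$, and so $gx\approx x$.
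Since $\Gamma_0$ has finitely many orbits on $H'$, we are done.
\end{proof}

By an \emph{$n$-set} we mean a finite union of sets $xU_1\cdots U_n$, where $x\in S$ and the $U_j$ are finitely generated subgroups of $\Gamma(H_x)$.
The intersection of an $n$-set with an $\HH$-class is clearly an $n$-set.

\begin{lem}\label{translate}
If $Y$ is an $n$-set and $s\in S$, then $Ys$ is an $n$-set.
\end{lem}

\begin{proof}
Using the isomorphism between the left and right Sch\"utzenberger groups, we may assume that $Y=U_1\cdots U_nx$ with the $U_j\leq\Gamma_l(H_x)$ finitely generated.
Let $K$ be the kernel of the action of $\Gamma_l(H_x)$ on the finitely many $\HH$-classes in $xS^1$.
By Lemma \ref{index}, $Y$ is a finite union of sets $V_1\cdots V_ny$ with $y\in H_x$ and $V_j\leq K$ finitely generated.
Now $(V_1\cdots V_ny)s=V_1\cdots V_n(ys)$, and each $V_j$ acts on $H_{ys}$ as a finitely generated subgroup of $\Gamma_l(H_{ys})$.
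Passing back to $\Gamma(H_{ys})$ completes the proof.
\end{proof}

\begin{prop}\label{structure}
Suppose that $S$ has $n$ $\HH$-classes and that its Sch\"utzenberger groups are torsion.
Then every finitely generated subsemigroup of $S$ is an $n$-set.
If these groups also have $\RZ_n$, then $S$ is weakly subsemigroup separable.
\end{prop}

\begin{proof}
Let $T=\langle A\rangle$ with $A$ finite.
For an $\HH$-class $H$, let $U_H$ be the image in $\Gamma(H)$ of the monoid of those elements of $T\cup\{1\}$ that lie in $\Stab(H)$.

We first show that $U_H$ is a finitely generated subgroup.
For each $\HH$-class $H'$ in the $\mathcal R$-class of $H$, choose $v_{H'},w_{H'}\in S^1$ inducing mutually inverse bijections $H\to H'\to H$, with $v_H=w_H=1$.
Form a digraph on these $\HH$-classes as follows.
For each $a\in A$ with $H'a=H''$, draw an edge from $H'$ to $H''$, labelled by the image of $v_{H'}aw_{H''}$ in $\Gamma(H)$.
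By Green's Lemma, $U_H$ is the set of labels of closed walks at $H$.
So Lemma \ref{walks} applies.

Now put $Y_0=\emptyset$ and
\[Y_j=\bigcup_H\bigl((A\cup Y_{j-1}A)\cap H\bigr)U_H\qquad(j\geq1).\]
Then $Y_j\subseteq T$, and $Y_j$ is a $j$-set by Lemma \ref{translate} and induction.
We claim that $Y_j$ contains every product $t=a_1\cdots a_r$ of generators whose prefixes $a_1\cdots a_i$ lie in at most $j$ different $\HH$-classes.
Let $H=H_t$, and take $i$ least with $a_1\cdots a_i\in H$.
Then $a_{i+1}\cdots a_r\in\Stab(H)$.
Also, either $i=1$, or $a_1\cdots a_{i-1}\in Y_{j-1}$ by induction.
This proves the claim, and hence $T=Y_n$.
The last statement follows from Lemma \ref{topology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
(1) $\Rightarrow$ (2).
Let $Y=\phi(L)$, where $\phi:A^+\to S$ is a homomorphism and $L$ is regular.
Choose a finite monoid $N$, a homomorphism $\eta:A^+\to N$ and a subset $N_0\subseteq N$ with $L=\eta^{-1}(N_0)$.
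The subsemigroup $T=\{(\phi(w),\eta(w))\mid w\in A^+\}$ of $S\times N$ is finitely generated, and hence closed.

Given a finite index congruence $\sim$ on $S\times N$, relate $s,t\in S$ when $(s,m)\sim(t,m)$ for all $m\in N$.
As $N$ is a monoid, this is a finite index congruence on $S$.
So each map $s\mapsto(s,m)$ is continuous.
Therefore $Y=\bigcup_{m\in N_0}\{s\mid(s,m)\in T\}$ is closed.

(2) $\Rightarrow$ (3).
Let $h$ lie in an $\HH$-class $H$, and let $U_1,\dots,U_n$ be finitely generated submonoids of $\Gamma(H)$.
Lifting their generators to $\Stab(H)$ shows that $hU_1\cdots U_n$ is a rational subset of $S$.
So $U_1\cdots U_n$ is closed in $\Gamma(H)$, by Lemma \ref{topology}.
Thus $\Gamma(H)$ is product separable.
It is also torsion, since $\gamma^{-1}$ lies in the closure of $\{\gamma^i\mid i\geq0\}$ for every $\gamma\in\Gamma(H)$.

(3) $\Rightarrow$ (1).
The monoid $S^1\times N^1$ has finitely many $\HH$-classes.
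Each of its Sch\"utzenberger groups is the direct product of a Sch\"utzenberger group of $S^1$ and a finite group, and so is torsion and product separable by Lemma \ref{index}.
By Proposition \ref{structure} this monoid is weakly subsemigroup separable.
Hence so is its subsemigroup $S\times N$.
\end{proof}

Lemma \ref{topology} also settles the case of strong subsemigroup separability.

\begin{cor}\label{strong}
A semigroup with finitely many $\HH$-classes is strongly subsemigroup separable if and only if its maximal subgroups are strongly subsemigroup separable and its other $\HH$-classes are finite.
\end{cor}

\begin{proof}
Necessity is \cite[Propositions 2.3 and 3.2]{MOQR}.
Conversely, a subsemigroup meets each $\HH$-class either in a subsemigroup of a maximal subgroup or in a subset of a finite $\HH$-class (possibly the empty set).
Each such intersection is closed by Lemma \ref{topology}.
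\end{proof}

\section{Completely 0-simple Semigroups}

Let $G$ be a group, let $I$ and $\Lambda$ be finite non-empty sets, and let $Q=(q_{\lambda i})$ be a $\Lambda\times I$ matrix over $G\cup\{0\}$ with no zero row or column.
The Rees matrix semigroup $M^0[G;I,\Lambda;Q]$ is the set $(I\times G\times\Lambda)\cup\{0\}$, in which
\[(i,g,\lambda)(j,h,\mu)=(i,gq_{\lambda j}h,\mu)\quad\text{if }q_{\lambda j}\neq0,\]
and all other products are $0$.
These are exactly the completely 0-simple semigroups with finitely many $\HH$-classes.
The non-zero $\HH$-classes are the sets $\{i\}\times G\times\{\lambda\}$, and their Sch\"utzenberger groups are isomorphic to $G$.
By Lemma \ref{topology}, a subset of such an $\HH$-class is closed if and only if its set of middle entries is closed in $G$.

Define the \emph{triangular rank} $\tau(Q)$ to be the largest $n$ for which there are $\lambda_1,\dots,\lambda_n\in\Lambda$ and $i_1,\dots,i_n\in I$ with
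\begin{equation}\label{tri}
q_{\lambda_ji_j}\neq0\ \text{ for all }j,\qquad q_{\lambda_ji_l}=0\ \text{ whenever }l<j.
\end{equation}
The $\lambda_j$ are then distinct, as are the $i_j$.
Since $Q$ has no zero row or column, $\tau(Q)=1$ if and only if $Q$ has no zero entry.

\begin{thm}\label{rees}
The semigroup $M^0[G;I,\Lambda;Q]$ is weakly subsemigroup separable if and only if $G$ is torsion and has $\RZ_n$ for $n=\tau(Q)$.
\end{thm}

\begin{proof}
$(\Leftarrow)$
As $\{0\}$ is closed, it suffices to consider $T=\langle A\rangle$ for a finite set $A$ of non-zero elements $a=(i(a),g(a),\lambda(a))$.
Form a digraph on $A$, with an edge from $a$ to $a'$ labelled $q_{\lambda(a)i(a')}g(a')$ whenever $aa'\neq0$.
The non-zero products $a_1\cdots a_r$ correspond to walks.
The middle entry of such a product is $g(a_1)$ followed by the label of the walk.

A walk passes through a sequence of distinct strongly connected components, joined by single edges.
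Fix its end points and these joining edges; there are finitely many choices.
By Lemma \ref{walks}, the resulting middle entries form a set $g_0U_1g_1\cdots U_mg_m$ with each $U_j$ finitely generated.
Here $C_1,\dots,C_m$ are, in order, those components on the route that contain an edge, and $U_j$ comes from $C_j$.

Choose an edge from $a_j$ to $a_j'$ in $C_j$, and put $\lambda_j=\lambda(a_j)$ and $i_j=i(a_j')$.
For $l<j$ there is no edge from $a_j$ to $a_l'$, so \eqref{tri} holds and $m\leq n$.
Hence $T$ meets every $\HH$-class in a closed set.

$(\Rightarrow)$
The group $G$ embeds in the semigroup, so it is torsion and residually finite.
We may assume that it is infinite.
Choose indices as in \eqref{tri}.
Multiplying a row of $Q$ on the left by an element of $G$ does not change the isomorphism type, so we may assume that $q_{\lambda_ji_j}=1$ for all $j$.

Given $z_1,\dots,z_{n-1}\in G$, form a digraph on $\{1,\dots,n\}$.
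It has an edge from $j$ to $j+1$ labelled $z_j$ for each $j<n$.
It also has an edge from $j$ to $l$ labelled $q_{\lambda_ji_l}$ whenever $j<l$ and this entry is non-zero.
Call the path from $1$ to $n$ that uses all the $z_j$ the \emph{direct} path.
Every other path from $1$ to $n$ omits some $z_j$.

Choose a normal subgroup $K$ of $G$ whose index is finite and exceeds the number of paths from $1$ to $n$.
The label of a given non-direct path agrees with $z=z_1\cdots z_{n-1}$ modulo $K$ for a proportion $1/[G:K]$ of the choices of $z_1,\dots,z_{n-1}$ modulo $K$.
So we may fix the $z_j$ in such a way that no non-direct path has its label in $zK$.

Let $V_1,\dots,V_n\leq K$ be finitely generated, and choose conjugates $U_j$ of them with
\[U_1z_1U_2\cdots z_{n-1}U_n=V_1\cdots V_nz.\]
Let $T$ be generated by the elements $(i_j,z_j,\lambda_{j+1})$ for $j<n$, together with the elements $(i_j,u,\lambda_j)$, where $u$ runs over a finite generating set for $U_j$ containing $1$.
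By \eqref{tri}, a product of these generators that lies in $\{i_1\}\times G\times\{\lambda_n\}$ traces a path from $1$ to $n$.
Its middle entry agrees with the label of that path modulo $K$.
Hence the middle entries that lie in $zK$ come from the direct path, and they form the set $U_1z_1U_2\cdots z_{n-1}U_n$.
Since $T$ and $zK$ are closed, so is $V_1\cdots V_n$.
By Lemma \ref{index}, $G$ has $\RZ_n$.
\end{proof}

Taking $Q$ to be the $n\times n$ identity matrix gives the Brandt semigroup $B(G,n)$, and then $\tau(Q)=n$.

\begin{cor}\label{brandt}
The semigroup $B(G,n)$ is weakly subsemigroup separable if and only if $G$ is torsion and has $\RZ_n$.
\end{cor}

So product separability in Theorem \ref{rational} cannot be weakened, even if one only wants to deduce weak subsemigroup separability from the Sch\"utzenberger groups.

We now turn to the Grigorchuk group $\mathfrak G$.
It is a finitely generated torsion group, and it has $\RZ_1$ by a theorem of Grigorchuk and Wilson \cite{GW}.
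The next result is due to D'Angeli and Rodaro \cite{DR}, and we include a short proof for completeness.

\begin{lem}\label{grig}
The group $\mathfrak G$ does not have $\RZ_2$.
\end{lem}

\begin{proof}
The group $\mathfrak G$ acts on the binary rooted tree.
Write $(x,y)$ for the automorphism that acts as $x$ below the vertex $0$ and as $y$ below the vertex $1$.
We use three standard facts \cite[Chapter VIII]{Harpe}.
\begin{itemize}
\item There is a subgroup $K$ of finite index with $(x,y)\in K$ for all $x,y\in K$.
\item Every subgroup of finite index contains a level stabiliser.
\item Every element has trivial section at the vertex $0^n$ for all large $n$. Indeed, its deep sections lie in $\{1,a,b,c,d\}$, and these have trivial section at $00$.
\end{itemize}
Put $\theta(x)=(x,1)$, and consider the finitely generated subgroups
\[U=\{(x,x)\mid x\in K\},\qquad V=\{(x,\theta(x))\mid x\in K\}.\]
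For $y\in K$, we have $(1,y)\in UV$ if and only if $y=x\theta(x)^{-1}$ for some $x\in K$.

Let $y=(1,k)$ with $1\neq k\in K$.
The elements $\theta^i(y)$ commute with one another.
So taking $x=y\,\theta(y)\cdots\theta^{n-1}(y)$ shows that $(1,y\,\theta^n(y)^{-1})\in UV$.
These elements converge to $(1,y)$.
However, $y=x\theta(x)^{-1}$ would give $x=(x,k)$, and then $x$ would have non-trivial section at every vertex $0^n$.
Thus $UV$ is not closed.
\end{proof}

Together with Theorem \ref{rees}, this answers question (C).

\begin{cor}
The semigroup $M^0[\mathfrak G;I,\Lambda;Q]$ is weakly subsemigroup separable if and only if $Q$ has no zero entry.
\end{cor}

\begin{eg}\label{converse}
The Brandt semigroup $B(\mathfrak G,2)$ is a finitely generated inverse semigroup with five $\HH$-classes.
Its Sch\"utzenberger groups are $\mathfrak G$ and the trivial group, so they are weakly subsemigroup separable.
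The semigroup itself is not.
\end{eg}

\section{Product Separable Torsion Groups}

For a group $P$, we write $g\mapsto g^\sigma$ for the automorphism of $P^2=P\times P$ that interchanges the two coordinates.
In this section we prove the following.

\begin{thm}\label{group}
For every prime $p$ there exist an infinite, 2-generated, residually finite $p$-group $P$ and a central subgroup $\Delta$ of $P^2$ such that:
\begin{enumerate}
\item[\textup{(1)}] $P^k$ is product separable for every $k\geq1$;
\item[\textup{(2)}] a finite system of equations with coefficients in $P$ has a solution in $P$ whenever it has one in every finite quotient of $P$;
\item[\textup{(3)}] $U^\sigma gU\Delta$ is closed in $P^2$ for every finitely generated $U\leq P^2$ and every $g\in P^2$;
\item[\textup{(4)}] $(P\times\{1\})\Delta$ is not closed in $P^2$.
\end{enumerate}
\end{thm}

We build $P$ by Golod's method \cite{Golod} of imposing relators one at a time.
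Ershov and Jaikin-Zapirain \cite[Theorem 1.2]{EJ} used this method to produce LERF quotients, and parts (1) and (2) extend their idea.
The new point is to obtain (3) and (4) together, by building $\Delta$ in the course of the same process.

Let $F$ be the free group on $x_1,x_2$, and let $F=D_1\geq D_2\geq\cdots$ be its Zassenhaus $p$-filtration.
Each $D_n$ is normal of $p$-power index, and every normal subgroup of $p$-power index contains some $D_n$.
The quotient $D_n/D_{n+1}$ is central of exponent $p$ in $F/D_{n+1}$, and $w^{p^n}\in D_n$ for all $w\in F$.

Give an element of $D_n\setminus D_{n+1}$ the \emph{weight} $(2/3)^n$, and give the identity weight $0$.
Call a finite set $R\subseteq F$ \emph{light} if its total weight is less than $1/3$.
Write $\ncl R$ for the normal closure of $R$, and put $R(n)=\ncl RD_n$.
We need one external result: the Golod--Shafarevich theorem, in the following special case (see \cite{Ershov}).

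\begin{prop}\label{GS}
If $R$ is light, then $F/\ncl R$ has infinite pro-$p$ completion.
That is, the chain $R(1)\geq R(2)\geq\cdots$ does not stabilise.
\end{prop}

A \emph{stage} is a pair $(R,N)$, where $R$ is light and $N$ is a normal subgroup of $p$-power index in $F$ containing $R$.
A stage $(R',N')$ \emph{extends} $(R,N)$ if $R\subseteq R'$ and $N'\leq N$.
Given a stage and a number $k$, for all sufficiently large $n$ we have $R(n)\leq N$, and $R$ remains light after adding any $k$ elements of $D_n$.

For $Y\subseteq F^k$ and $h\in F^k$, we say that $(R,N)$ \emph{decides} the pair $(h,Y)$ if either
\[h\in Y\ncl R^k\qquad\text{or}\qquad h\notin YN^k.\]
Here the exponents denote direct powers.
A pair that is decided by a stage is decided by all its extensions.

\begin{lem}\label{decide}
For every $Y\subseteq F^k$ and $h\in F^k$, every stage has an extension that decides $(h,Y)$.
\end{lem}

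\begin{proof}
Let the stage be $(R,N)$, and take $n$ large.
If $h\notin YR(n)^k$, use $(R,R(n))$.
Otherwise $h=yre$ with $y\in Y$, $r\in\ncl R^k$ and $e\in D_n^k$.
In that case add the coordinates of $e$ to $R$, and keep $N$.
\end{proof}

Call a subgroup $U\leq F^2$ \emph{$R$-finite} if the chain of subgroups $U\cap R(n)^2$ stabilises.
By Proposition \ref{GS}, the diagonal subgroup of $F^2$ is not $R$-finite for any light $R$.

\begin{lem}\label{central}
Let $(R,N)$ be a stage, let $i\geq1$, and let $U\leq F^2$ be a subgroup that is not $R$-finite.
Then there exist $a,b\in N\cap D_i$ and an extension $(R',N')$ such that:
\begin{enumerate}
\item[\textup{(1)}] $(a,b)$ is congruent modulo $\ncl R^2$ to an element of $U\cup U^\sigma$;
\item[\textup{(2)}] $a$ and $b$ are central, and of order dividing $p$, in $F/\ncl{R'}$;
\item[\textup{(3)}] $b\notin N'$.
\end{enumerate}
If $U$ is the diagonal subgroup, we may take $a=b$.
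\end{lem}

\begin{proof}
For arbitrarily large $n$ there is an element $u\in U$ in $R(n)^2\setminus R(n+1)^2$.
Fix a large such $n\geq i$.
One of $u$ and $u^\sigma$ has its second coordinate outside $R(n+1)$.
Choose $(a,b)\in D_n^2$ congruent to that element modulo $\ncl R^2$.
Obtain $R'$ by adding to $R$ the six elements $a^p$, $b^p$, $[a,x_j]$ and $[b,x_j]$, for $j=1,2$.
These lie in $D_{n+1}$, so we may take $N'=R(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Let $\mathcal Y$ be the countable collection consisting of the following subsets of the groups $F^k$, for all $k\geq 1$:
\begin{itemize}
\item all products of finitely many finitely generated subgroups;
\item for each $k$-tuple of words in variables with coefficients in $F$, the set of values that it takes as the variables range over $F$.
\end{itemize}
We fix three enumerations, indexed by $i\geq1$:
\begin{itemize}
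\item the elements $w_i$ of $F$;
\item the pairs $(y_i,Y_i)$, where $Y_i\in\mathcal Y$ and $y_i$ lies in the same power of $F$;
\item the triples $(U_i,g_i,h_i)$, where $U_i\leq F^2$ is finitely generated and $g_i,h_i\in F^2$.
\end{itemize}

Start from the stage $(R_0,N_0)=(\emptyset,F)$.
Given $(R_{i-1},N_{i-1})$, we obtain an extension $(R_i,N_i)$ in three steps.

\smallskip
\noindent\textbf{Step 1.}
Apply Lemma \ref{central} to $U_i$, or to the diagonal subgroup if $U_i$ is $R_{i-1}$-finite.
This gives elements $a_i,b_i\in N_{i-1}\cap D_i$, with $a_i=b_i$ whenever the diagonal subgroup is used.
Put
\[Z_i=\langle a_1,b_1,\dots,a_i,b_i\rangle,\qquad \delta_j=(a_j,b_jb_{j+1}^{-1}),\qquad \Delta_i=\langle\delta_1,\dots,\delta_{i-1}\rangle.\]
Modulo the current relators, $Z_i$ is finite and central.

\smallskip
\noindent\textbf{Step 2.}
Add the relator $w_i^{p^n}$, for some large $n$.

\smallskip
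\noindent\textbf{Step 3.}
Use Lemma \ref{decide} to decide the pairs
\[(y_i,Y_i),\qquad (w_i,Z_i),\qquad (h_i,\,U_i^\sigma g_iU_i\Delta_i).\]
Also decide the pair $(z,\{1\})$ for each $z$ in a finite set of representatives for $Z_i$ modulo the current relators.

\smallskip
Let $P=F/\bigcap_iN_i$.
From now on we use the same symbols for elements and subsets of $F^k$ and for their images in $P^k$.
Every $R_i$ is trivial in $P$, so $P$ is a $p$-group by Step 2.
It is residually finite by its definition.
Since $b_i\in N_{i-1}\setminus N_i$, the $b_i$ are linearly independent elements of the central elementary abelian subgroup $Z=\bigcup_iZ_i$.
In particular, $P$ is infinite.

Let $\Delta=\bigcup_i\Delta_i$, a central subgroup of $P^2$.
As $a_j,b_j\in N_i$ for all $j>i$, we have
\begin{equation}\label{tail}
ZN_i=Z_iN_i\qquad\text{and}\qquad\Delta N_i^2=\Delta_i\langle(a_i,b_i)\rangle N_i^2.
\end{equation}
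Step 3 also gives $Z_i\cap N_i=\{1\}$ in $P$.

\smallskip
(1) and (2).
Let $Y\in\mathcal Y$, and suppose that $y\notin Y$ in $P^k$.
The pair $(y,Y)$ is decided at some stage $i$, and the first alternative cannot hold, so $y\notin YN_i^k$.
Thus the image of every member of $\mathcal Y$ is closed.
For products of subgroups this gives (1).
For the set of values of the left-hand sides of a system $W_1=\dots=W_k=1$, with $y$ the identity, it gives (2).

\smallskip
(3).
We first show that $\Delta$ is closed.
The subgroup $Z$ is closed, since if $w_i\notin Z$ then $w_i\notin Z_iN_i=ZN_i$.
So any element $h$ of the closure of $\Delta$ lies in $Z^2$.
The diagonal subgroup occurs as $U_i$ for infinitely many $i$.
Hence we may choose $i$ with $h\in Z_{i-1}^2$ and $a_i=b_i$.

Now $h\in\Delta N_i^2$ and $Z_i\cap N_i=\{1\}$.
By \eqref{tail} it follows that
\[h=\delta\,(a_i,b_i)^m\]
for some $\delta\in\Delta_i$ and some integer $m$.
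The first coordinates of $h$ and $\delta$ lie in $Z_{i-1}$, so $a_i^m\in Z_{i-1}\cap N_{i-1}=\{1\}$.
As $a_i=b_i$, we get $h=\delta\in\Delta$, as required.

Now let $U\leq P^2$ be finitely generated, put $Y=U^\sigma gU$, and let $h\notin Y\Delta$.
Choose $i$ such that $(U_i,g_i,h_i)$ maps to $(U,g,h)$.
We must show that $h$ is not in the closure of $Y\Delta$, and there are two cases.

\smallskip
\noindent\textbf{Case 1.}
Suppose that $U_i$ is $R_{i-1}$-finite.
Every $N_j$ contains some $R_{i-1}(n)$.
So the stable term of the chain $U_i\cap R_{i-1}(n)^2$, which has finite index in $U_i$, is trivial in $P^2$.
Thus $U$ is finite.
Then $Y\Delta$ is a finite union of cosets of $\Delta$, and is closed.

\smallskip
\noindent\textbf{Case 2.}
Otherwise, $(a_i,b_i)$ is a central element of $P^2$ that lies in $U$ or in $U^\sigma$.
In either event $Y\langle(a_i,b_i)\rangle=Y$, so \eqref{tail} gives
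\[Y\Delta N_i^2=Y\Delta_iN_i^2.\]
The pair $(h,Y\Delta_i)$ was decided in Step 3, and $h\notin Y\Delta_i$.
Hence $h\notin Y\Delta N_i^2$.

\smallskip
(4).
We have $(P\times\{1\})\Delta=P\times B$, where $B=\langle b_jb_{j+1}^{-1}\mid j\geq1\rangle$.
The $b_j$ are linearly independent, and the exponent sum of every element of $B$ is divisible by $p$.
So $b_1\notin B$.
On the other hand, every finite quotient of $P$ is a $p$-group, and so kills $b_i\in D_i$ for all large $i$.
Therefore the elements $b_1b_i^{-1}\in B$ converge to $b_1$, and $P\times B$ is not closed.
\end{proof}

\begin{rem}
Residually finite, locally finite groups are clearly product separable.
Theorem \ref{group}(1) shows that Theorem \ref{rational} goes well beyond the locally finite setting of \cite[Theorem 6.7]{MOQR}.
For instance, the infinite finitely generated semigroups $B(P^k,n)$ are all rationally separable.
\end{rem}

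\section{Sch\"utzenberger Groups That Are Not Subgroup Separable}

We can now state the main result of the paper.

\begin{thm}\label{main}
For every prime $p$ there is a finitely generated monoid $S$ with exactly three $\HH$-classes such that:
\begin{enumerate}
\item[\textup{(1)}] $S$ is weakly subsemigroup separable;
\item[\textup{(2)}] the maximal subgroups of $S$ are product separable $p$-groups;
\item[\textup{(3)}] some Sch\"utzenberger group of $S$ has a 2-generated subgroup that is not separable.
\end{enumerate}
\end{thm}

The proof uses the following variant of \cite[Construction 5.5]{MOQR}.
Its point is that an element of $S$ may act quite differently on the two sides of a non-regular $\HH$-class.

\begin{con}\label{biset}
Let $\phi,\psi:A\to G$ be surjective homomorphisms of groups.
For $Y\subseteq G$, write $X_Y=\{x_g\mid g\in Y\}$, where the $x_g$ are new symbols.
Let $\mathcal S(A,G,\phi,\psi)=A\cup X_G\cup\{0\}$.
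Multiply the elements of $A$ as in $A$, put
\[u\cdot x_g=x_{\psi(u)g},\qquad x_g\cdot u=x_{g\phi(u)}\qquad(u\in A,\ g\in G),\]
and let all other products be $0$.
The left and right actions of $A$ on $X_G$ commute, so this is a monoid.
Both actions are transitive, so the $\HH$-classes are $A$, $X_G$ and $\{0\}$.
Moreover, $\Stab(X_G)=A$ and $\Gamma(X_G)\cong G$.
\end{con}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P$ and $\Delta$ from Theorem \ref{group}.
Let $A=P^2$ and $G=A/\Delta$.
Let $\phi:A\to G$ be the quotient map, and put $\psi(u)=\phi(u^\sigma)$.
Let $S=\mathcal S(A,G,\phi,\psi)$.
It is generated by a finite generating set for $A$ together with any one element of $X_G$.
Its maximal subgroups are $A$ and $\{0\}$, so (2) holds.

To prove (1), let $T=\langle C\rangle$ with $C\subseteq S$ finite.
Let $U$ be the submonoid of $A$ generated by $C\cap A$.
As $A$ is torsion, $U$ is a finitely generated subgroup.
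The set $T\cap A$ is either $U$ or empty, so it is closed in $A$.
Any product with two factors from $X_G$ is $0$.
Therefore $T\cap X_G=X_Y$, where
\[Y=\bigcup_{x_g\in C}\psi(U)\,g\,\phi(U).\]
The preimage of $Y$ in $A$ is a finite union of sets $U^\sigma g'U\Delta$, and so it is closed by Theorem \ref{group}(3).
Hence $Y$ is closed in $G$.
By Lemma \ref{topology}, $T$ is closed in $S$.

Finally, $\phi(P\times\{1\})$ is a 2-generated subgroup of $G\cong\Gamma(X_G)$.
Its preimage in $A$ is $(P\times\{1\})\Delta$, which is not closed by Theorem \ref{group}(4).
This proves (3).
\end{proof}

The number of generators in (3) is as small as possible, since cyclic subgroups of $\Gamma(H)$ are always separable when $S$ is weakly subsemigroup separable \cite[Corollary 3.10]{MOQR}.
Theorem \ref{main} answers question (A).
Combined with Example \ref{converse}, it also answers (B).

\begin{cor}
Among finitely generated semigroups with finitely many $\HH$-classes, weak subsemigroup separability neither passes to the Sch\"utzenberger groups nor is inherited from them.
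\end{cor}

Theorem \ref{rees} and Corollary \ref{strong} reduce two questions about semigroups to questions about torsion groups, and we have not been able to settle either of them.
The Grigorchuk group separates $\RZ_1$ from $\RZ_2$, and the group $P$ has $\RZ_n$ for all $n$.
We do not know whether all the intermediate cases occur.

\begin{op}
Is there, for every $n\geq2$, a torsion group $G$ such that $B(G,n)$ is weakly subsemigroup separable but $B(G,n+1)$ is not?
\end{op}

The second question concerns strong subsemigroup separability.
A residually finite globally zero-one group in the sense of \cite{EJ}, whose existence is raised there, would answer it positively.

\begin{op}
Is there an infinite, finitely generated, strongly subsemigroup separable group?
\end{op}

\end{document}
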